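\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Divisorial contractions of maximal length]{Divisorial contractions of maximal length with small centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a divisorial Mori contraction of maximal length of a projective
$n$-manifold is a smooth blow-up whenever its center has dimension less than
$n/2$. In this range, the equidimensionality hypothesis in the theorems of
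Andreatta--Wi\'sniewski and Andreatta--Occhetta is therefore superfluous.
The bound is sharp for every value of the length.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $\varphi\colon X\to Y$ be a divisorial contraction of a $K_X$-negative
extremal ray $R$ on a smooth projective variety, with exceptional divisor $E$
and center $Z=\varphi(E)$. The length $l(R)$ is the least anticanonical degree
of a rational curve in $R$. It is at most $\dim E-\dim Z$, and $\varphi$ has
\emph{maximal length} if equality holds. This condition bounds only the general
fiber of $E\to Z$. We determine when it controls all the fibers.

\begin{thm}[Smoothness of contractions of maximal length]\label{thm-main}
Let $\varphi\colon X\to Y$ be a divisorial contraction of maximal length $k$ of
a smooth projective variety of dimension $n$. If $\dim Z\leq k$, equivalently
$\dim Z<n/2$, then $Y$ and $Z$ are smooth and $\varphi$ is the blow-up of $Z$.

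With no assumption on $\dim Z$, the same conclusion holds over the complement of
a closed subset of $Z$ of codimension at least $k+1$ in $Z$.
\end{thm}

The theorem restricts the singularities of the target.

\begin{cor}\label{cor-sing}
In Theorem \ref{thm-main}, $Y$ is smooth in codimension $2k+1$.
\end{cor}

Its proof also gives a converse to the smoothness of blow-ups.

\begin{cor}\label{cor-blowup}
Let $Y$ be a normal projective variety with $K_Y$ $\mathbb Q$-Cartier. Let
$Z\not\subset\Sing Y$ be a closed subvariety of codimension at least two such
that $2\dim Z<\dim Y$. If the blow-up of $Z$ is smooth and the inverse image of
$Z$ in it is irreducible, then $Y$ and $Z$ are smooth.
\end{cor}

None of these numerical bounds can be improved.

\begin{ex}\label{ex-sharp}
For $k\geq 1$, let $Y\subset\mathbb P^{2k+3}$ be the closure of the quadric cone
$$
x_0y_0+\cdots+x_ky_k+y_{k+1}^2=0
$$
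in $\mathbb A^{2k+3}$. Let $Z\simeq\mathbb P^{k+1}$ be defined by
$y_0=\cdots=y_{k+1}=0$ and let $\varphi\colon X\to Y$ be its blow-up. Writing
$y_i=tu_i$, we find the equation
$$
x_0u_0+\cdots+x_ku_k+tu_{k+1}^2=0
$$
for $X$ over the affine part. So $X$ is smooth and $E=\{t=0\}$ is irreducible.
The quadric has rank at least five, so $Y$ is factorial. Thus $\varphi$ is
elementary, $K_X=\varphi^*K_Y+kE$, and the length is $k$. Here $\dim Z=k+1$ and
$\dim Y=2k+2$. The vertex is a singular point of $Y$, and its fiber is
$\mathbb P^{k+1}$.
\end{ex}

The hypothesis on $K_Y$ in Corollary \ref{cor-blowup} is needed as well.

\begin{ex}\label{ex-segre}
For $n\geq 5$, let $Y$ be the projective cone over the Segre variety
$\mathbb P^1\times\mathbb P^{n-2}$ and let $Z$ be the cone over
$\mathbb P^1\times\{\mathrm{pt}\}$. Near the vertex, the blow-up of $Z$ is the
blow-up of the total space of $\mathcal O_{\mathbb P^1}(-1)^{\oplus(n-1)}$ along
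one summand. It is smooth and the inverse image of $Z$ is irreducible, but $Y$ is
singular.
\end{ex}

\medskip

When \emph{every} nontrivial fiber has dimension $k$, the conclusion of Theorem
\ref{thm-main} is due to Andreatta and Wi\'sniewski \cite{AW1} for adjoint
contractions and to Andreatta and Occhetta \cite{AO} in general. That hypothesis
is automatic if $\dim Z\leq1$, and the case $\dim Z=2$ is contained in
\cite[Corollary 5.8.1]{AW2}. H\"oring and Novelli \cite{HN} described
contractions of maximal length up to birational modification, and Dewer
\cite{Dewer} studied divisorial contractions of submaximal length over the
equidimensional locus. The problem solved here is the divisorial counterpart of
the conjecture of Beltrametti and Sommese on scrolls
\cite[Conjecture 14.1.10]{BS} (see also \cite{Ein} and \cite{HN}). We do not know
of a place where the divisorial statement was formally conjectured. Its particular
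difficulty is that the fibered variety $E$ need not be smooth, or a priori even
normal. Small contractions are not treated in this paper.

We deduce Theorem \ref{thm-main} from the next statement, whose hypotheses are
preserved by general hyperplane sections of $Y$.

\begin{thm}[Codimension of the jumping locus]\label{thm-jump}
Let $\varphi\colon X\to Y$ be a birational morphism from a smooth projective
variety onto a normal projective variety, whose exceptional locus is a prime
divisor $E$. Put $Z=\varphi(E)$ and $k=\dim E-\dim Z$. Assume that $-E$ is
$\varphi$-ample and that $K_X-kE$ is numerically $\varphi$-trivial. Then
$$
B=\{z\in Z\mid \dim\varphi^{-1}(z)>k\}
$$
is empty or has codimension at least $k+1$ in $Z$.
\end{thm}

The arguments of \cite{AW1} and \cite{AW2} rest on the relative freeness of $-E$,
which is proved there for fibers of dimension at most $k+1$. We use topology
instead. Following \cite{HN}, we resolve the family of general fibers and their
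limits by a $\mathbb P^k$-bundle. A cohomology class of $X$ then becomes a
polynomial in the hyperplane class. If two limit fibers meet in large dimension,
we can compare the coefficients one at a time. This recalls Tango's argument on
morphisms to Grassmannians \cite{Tango}. The refined pull-back of the diagonal of
$X$ reduces the comparison to polynomials of degree one, for which every
intersection is large enough. The outcome is a Barth-type statement for jumping
fibers (Corollary \ref{cor-barth}), which contradicts the hard Lefschetz theorem.

\medskip

Section \ref{sec2} lists the results that we quote. In Section \ref{sec3} we
construct the limit fibers and show that chains of them connect each jumping fiber.
Section \ref{sec4} compares the coefficients. The statements above are proved in
Section \ref{sec5}.

\medskip

The ground field is $\mathbb C$. Varieties are irreducible and reduced. Homology
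and cohomology have rational coefficients.

\section{Preliminaries}\label{sec2}

\subsection{Contractions}

Let $R$ be a $K_X$-negative extremal ray on a smooth projective variety. Let $E'$
be a component of its exceptional locus and $F'\subset E'$ a component of a general
fiber of the contraction restricted to $E'$. The Ionescu--Wi\'sniewski inequality
\cite{W} reads
\begin{equation}\label{eq-IW}
\dim E'+\dim F'\geq\dim X+l(R)-1 .
\end{equation}

\begin{thm}\label{thm-known}
Let $\varphi\colon X\to Y$ be a projective birational morphism from a smooth
variety onto a normal variety, with $-K_X$ $\varphi$-ample.
\begin{itemize}
\item[(i)] {\em(\cite[Theorem 4.1 and Corollary 4.11]{AW1})} Assume that $K_X+kL$
is numerically $\varphi$-trivial for a Cartier divisor $L$ and that all nontrivial
fibers have dimension $k$. Then $Y$ is smooth and $\varphi$ is the blow-up of a
smooth center of codimension $k+1$.
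\item[(ii)] {\em(\cite[Theorem 5.1]{AO})} The same conclusion holds if $X$ is
projective, $\varphi$ is a divisorial contraction of an extremal ray of length $k$,
and all nontrivial fibers have dimension $k$.
\item[(iii)] {\em(\cite{HM})} Every fiber of $\varphi$ is rationally chain connected.
\end{itemize}
\end{thm}

The next result extends a lemma of Fujita \cite[Lemma 2.12]{Fujita}.

\begin{thm}[{\cite[Proposition 4.10]{AD}}]\label{thm-AD}
Let $\pi\colon P\to S$ be an equidimensional surjective morphism of normal
projective varieties and let $\mathcal L$ be a $\pi$-ample line bundle. If the
general polarized fiber is $(\mathbb P^k,\mathcal O(1))$, then
$(P,\mathcal L)\simeq(\mathbb P_S(\mathcal E),\mathcal O(1))$ for a vector bundle
$\mathcal E$ of rank $k+1$.
\end{thm}

\subsection{Quotients by chains}

\begin{thm}[{\cite{Campana}, \cite[Theorem IV.4.16]{Kollar}}]\label{thm-quot}
Let $I\to T$ and $I\to S_0$ be surjective morphisms of projective varieties.
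Assume that $T$ is normal and that $I\to S_0$ has connected fibers. Consider the
equivalence relation on $T$ generated by the images of these fibers. Then there are
a dense open set $T^\circ\subset T$ and a proper surjective morphism
$\psi\colon T^\circ\to Q$, each fiber of which is an equivalence class.
\end{thm}

\subsection{Null classes}

\begin{defn}
Let $W$ be a projective scheme. A class in $H^j(W)$ is \emph{null} if its
pull-back to every smooth projective variety mapping to $W$ is zero. A class on an
ambient variety is \emph{null on $W$} if its restriction to $W$ is null.
\end{defn}

Pull-back by a surjective morphism of smooth projective varieties is injective.
Hence it suffices to test nullity on one smooth projective variety dominating each
irreducible component of $W$. We use two facts from
\cite[Proposition 8.2.5 and Corollaire 8.2.8]{Deligne}.
\begin{itemize}
\item[(H1)] The null classes in $H^j(W)$ are those of weight less than $j$.
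\item[(H2)] Let $D$ be a simple normal crossing divisor on a smooth projective
variety $S$. A class on $S$ that vanishes on $S\setminus D$ is a sum of Gysin
images from the components of $D$. In particular, its product with a class that is
null on $D$ is zero.
\end{itemize}

The following lemma is a variant of the semipurity theorem of Goresky and
MacPherson \cite{GM}.

\begin{lem}\label{lem-HL}
Let $f\colon M\to T$ be a birational morphism of projective varieties with $M$
smooth. Assume that $f$ is an isomorphism over the complement of a closed set
$T'\subsetneq T$, and put $M'=f^{-1}(T')$. Let $\alpha\in H^j(M)$ and
$\beta\in H^j(T')$ be such that $\alpha|_{M'}-f^*\beta$ is null. Then:
\begin{itemize}
\item[(i)] $\alpha\in f^*H^j(T)$.
\item[(ii)] If $j<\dim M$ and $\alpha\cdot f^*h=0$ for an ample class $h$ on $T$,
then $\alpha=0$.
\end{itemize}
\end{lem}

\begin{proof}
The sequence $H^j(T)\to H^j(M)\oplus H^j(T')\to H^j(M')$ is an exact sequence of
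mixed Hodge structures (see \cite[Chapter 5]{PS}). It remains exact after applying
$\Gr^W_j$. Since $H^j(M)$ is pure, (i) follows from (H1).

By the decomposition theorem \cite{BBD}, the intersection cohomology $IH^*(T)$ is
a direct summand of the $H^*(T)$-module $H^*(M)$. It contains $1$, because
$IH^0(T)$ and $H^0(M)$ are both one-dimensional. Thus it contains $f^*H^*(T)$, and
in particular $\alpha$. By the hard Lefschetz theorem \cite{BBD}, multiplication by
$h$ is injective on $IH^j(T)$ for $j<\dim T$. This proves (ii).
\end{proof}

\section{Two lemmas on limit fibers}\label{sec3}

This section and the next take place in the following situation, which will turn
out to be impossible.

\begin{setting}\label{setting}
The hypotheses of Theorem \ref{thm-jump} hold, $B$ is finite and nonempty, and
$m:=\dim Z\leq k$. We put
$$
L=-E,\qquad n=\dim X,\qquad N=\dim E=k+m=n-1,
$$
$$
Z^\circ=Z\setminus B,\qquad \Phi=\varphi^{-1}(B),\qquad d=\dim\Phi,\qquad c=N-d .
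$$
Since $k+1\leq d\leq N-1$, we have
\begin{equation}\label{eq-num}
1\leq c\leq m-1\leq k-1,\qquad 2m+1\leq n\leq 2k+1 .
\end{equation}
\end{setting}

By Theorem \ref{thm-known} (i), $Z^\circ$ is smooth and $E$ is a
$\mathbb P^k$-bundle over it, with $L$ restricting to $\mathcal O(1)$ on the fibers.

\begin{lem}[{cf.~\cite{HN}}]\label{lem-bundle}
There are a resolution $\rho\colon S\to Z$, a projective bundle
$\pi\colon P=\mathbb P_S(\mathcal E)\to S$ and a morphism $\mu\colon P\to X$ with
image $E$ and with the following properties.
\begin{itemize}
\item[(i)] $\varphi\circ\mu=\rho\circ\pi$, and $\rho$ and $\mu\colon P\to E$ are
isomorphisms over $Z^\circ$.
\item[(ii)] $D=\rho^{-1}(B)$ is a simple normal crossing divisor.
\item[(iii)] $\xi:=\mu^*L$ is the class of $\mathcal O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
The fibers over $Z^\circ$ define a morphism from $Z^\circ$ to the Hilbert scheme of
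$X$. Resolve the closure of its graph, without changing $Z^\circ$, so that (ii)
holds. The universal family pulled back to $S$ is flat with irreducible generic
fiber. Let $P$ be the normalization of its reduction. Then $P$ is equidimensional
over $S$ and finite over $S\times X$, so Theorem \ref{thm-AD} applies.
\end{proof}

We write $P_s=\pi^{-1}(s)$ and $\Pi_s=\mu(P_s)$ for $s\in S$. The morphism
$P_s\to\Pi_s$ is finite. Two points of $E$ are called \emph{equivalent} if a
connected chain of subvarieties $\Pi_s$ joins them.

\begin{lem}\label{lem-chain}
For each $b\in B$, all points of $\varphi^{-1}(b)$ are equivalent.
\end{lem}

\begin{proof}
By Theorem \ref{thm-known} (iii), it is enough to show that all points of a rational
curve $C\subset\varphi^{-1}(b)$ are equivalent. We use induction on $L\cdot C$. Let
$f\colon\mathbb P^1\to C$ be the normalization and let $H$ be an irreducible
component of $\Hom(\mathbb P^1,X)$ containing $f$. Then
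$$
\dim H\geq k(L\cdot C)+n ,
$$
and $\varphi$ contracts every member of $H$.

Suppose that a general member of $H$ lies over $Z^\circ$. Then it lies in some
$\Pi_s$. The pairs of points lying on a common $\Pi_s$ form a closed subset of
$X\times X$, so the assertion follows. Hence we may assume that all members of $H$
lie in $\varphi^{-1}(b)$, which has dimension at most $n-2$.

\setcounter{step}{0}
\begin{step}
Assume that $L\cdot C\geq2$. Given two distinct points of $C$, we may take them to
be $f(0)$ and $f(\infty)$. By \eqref{eq-num}, the deformations of $f$ fixing these
two values have dimension at least
$$
2k+n-2(n-2)\geq3 .
$$
By bend and break \cite[Proposition 3.2]{Debarre}, the two points are joined by a
chain of contracted rational curves of smaller $L$-degree. The induction hypothesis
applies to these curves.
\end{step}

\begin{step}
Assume from now on that $L\cdot C=1$, and put $x=f(0)$. The deformations of $f$
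with $0\mapsto x$ have dimension at least $k+n-(n-2)=k+2$, and their images cannot
split. Take a component of this dimension or more, normalize it, and divide by the
automorphisms of $(\mathbb P^1,0)$ (see \cite[Section II.2]{Kollar}). We obtain a
$\mathbb P^1$-bundle $U\to V$ over a normal projective variety with $\dim V\geq k$,
a section $\sigma\subset U$, and a morphism $U\to\varphi^{-1}(b)$ that sends
$\sigma$ to $x$ and some fiber onto $C$. By bend and break, this morphism contracts
no curve that is not contained in $\sigma$.

Let $U\to T\to X$ be the Stein factorization and let $o\in T$ be the image of
$\sigma$. Then $T$ is normal, $\dim T\geq k+1$, and
$U\setminus\sigma\simeq T\setminus\{o\}$.

Let $I$ be the normalization of a component of $T\times_XP$ that dominates $T$. It
maps to $D$. Let $I\to S_0$ be the connected part of the Stein factorization of
$I\to D$. Its fibers have dimension at least $(k+1)-(m-1)>0$. Each of them is
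finite over $T$, and its image in $X$ lies in a single $\Pi_s$. Let
$\psi\colon T^\circ\to Q$ be given by Theorem \ref{thm-quot}. Its fibers are
complete and of positive dimension. It remains to show that $Q$ is a point, for
then all points of the image of $T$ are equivalent.
\end{step}

\begin{step}
Suppose that $\dim Q>0$. Choose a fiber $T_0$ of $\psi$ that misses $o$, and a curve
$A\subset T_0$ with normalization $\widetilde A$. We regard $A$ as a curve in
$U\setminus\sigma$. The ruled surface $G=U\times_V\widetilde A$ has two disjoint
sections $\sigma_G$ and $A_G$. The morphism $g\colon G\to T$ is generically finite
and contracts $\sigma_G$. Hence
$$
A_G^2=-\sigma_G^2>0 .
$$
The map $\psi\circ g$ is regular near $A_G$ and sends $A_G$ to a point. A nonzero
function that is regular near $A_G$ and has order $t\geq1$ along it would give a
nonzero section of $\mathcal O_{A_G}(-tA_G)$, which has negative degree. So
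$\psi\circ g$ is constant, and $g(G)\subset T_0$. This is absurd, since
$o\in g(G)$. \qedhere
\end{step}
\end{proof}

\section{Comparison of coefficients}\label{sec4}

We remain in Setting \ref{setting}. Let $\alpha\in H^{2j}(X)$ with $j\leq c+1$.
Since $j\leq k$, there is a unique expansion
$$
\mu^*\alpha=\sum_{i=0}^{j}\pi^*\alpha_i\cdot\xi^{j-i},\qquad\alpha_i\in H^{2i}(S).
$$
We call the $\alpha_i$ the \emph{coefficients} of $\alpha$. The \emph{order} of
$\alpha$ is the degree of this polynomial in $\xi$.

Put $\Sigma=P\times_XP$. Let $p_1,p_2\colon\Sigma\to P$ be the projections, and let
$q\colon\Sigma\to S\times S$ be induced by $\pi\times\pi$. For $\gamma\in H^*(S)$,
we put
$$
\delta(\gamma)=\mathrm{pr}_1^*\gamma-\mathrm{pr}_2^*\gamma\in H^*(S\times S).
$$
We say that $\gamma$ is \emph{invariant} if $\delta(\gamma)$ is null on $q(\Sigma)$.
Note that every point of $\Sigma$ off the diagonal of $P$ lies over $D\times D$.

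\begin{lem}\label{lem-compare}
Assume that $\alpha$ has order at most $e$. Let $W\subset\Sigma$ be a closed
subvariety with $\dim W-\dim q(W)\geq e$. Then $\delta(\alpha_i)$ is null on $q(W)$
for every $i$.
\end{lem}

\begin{proof}
Choose resolutions $W'$ of $W$ and $R'$ of $q(W)$ such that $q$ induces a morphism
$g\colon W'\to R'$. Let $t\geq e$ be its relative dimension, and let $\delta_i$ be
the pull-back of $\delta(\alpha_i)$ to $R'$. On $\Sigma$ we have
$p_1^*\xi=p_2^*\xi$. We denote this class by $\xi$ again. It is $q$-ample, so
$g_*\xi^t$ is a positive number, while $g_*\xi^u=0$ for $u<t$. The equality
$\mu\circ p_1=\mu\circ p_2$ gives
$$
\sum_{i\geq j-e}g^*\delta_i\cdot\xi^{j-i}=0
$$
on $W'$. Suppose that $i$ is the least index with $\delta_i\ne0$. We multiply by
$\xi^{t-(j-i)}$ and apply $g_*$. This yields $\delta_i\cdot g_*\xi^t=0$, a
contradiction.
\end{proof}

Since $X$ is smooth, its diagonal has a refined pull-back under $\mu\times\mu$ (see
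\cite[Chapter 6]{Fulton}). It is a class of dimension $2N-n=N-1$ on $\Sigma$. Fix a
cycle $\Gamma$ representing it. As a correspondence on $P$, the cycle $\Gamma$ acts
by $\mu^*\mu_*$. In particular, $p_{2*}\Gamma=\mu^*[E]=-\xi$. By the projection
formula, every $\gamma\in H^{2i}(S)$ satisfies
\begin{equation}\label{eq-Gamma}
\mu^*\mu_*\pi^*\gamma+\xi\cdot\pi^*\gamma
=p_{2*}\bigl(q^*\delta(\gamma)\cap\Gamma\bigr).
\end{equation}

The next proposition is the main point of the paper.

\begin{prop}\label{prop-inv}
Let $\alpha\in H^{2j}(X)$ with $j\leq c+1$. Then all coefficients of $\alpha$ are
invariant.
\end{prop}

\begin{proof}
We use induction on the order $e$ of $\alpha$, for all $j\leq c+1$ at once.

\setcounter{step}{0}
\begin{step}\label{step-linear}
Assume that $e\leq1$. As $X$ is smooth, every irreducible component $W$ of $\Sigma$
has dimension at least $N-1$. If $W$ is not the diagonal, then
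$q(W)\subset D\times D$, and
$$
\dim W-\dim q(W)\geq N-1-2(m-1)=k-m+1\geq1 .
$$
The assertion now follows from Lemma \ref{lem-compare}.
\end{step}

\begin{step}
Assume that $e\geq2$. Put $i=j-e$ and $\gamma=\alpha_i$, the leading coefficient.
It suffices to prove
\begin{equation}\label{eq-desc}
\mu^*\mu_*\pi^*\gamma=-\xi\cdot\pi^*\gamma .
\end{equation}
Indeed, $\alpha'=-\mu_*\pi^*\gamma\in H^{2i+2}(X)$ then has order one, and $\gamma$
is its only nonzero coefficient. So $\gamma$ is invariant by Step
\ref{step-linear}. The other coefficients of $\alpha$ are coefficients of
$\alpha-\alpha'\cdot L^{e-1}$, which has smaller order.

If $i=0$, then $\delta(\gamma)=0$, and \eqref{eq-desc} follows from
\eqref{eq-Gamma}. We may therefore assume that $i\geq1$. Then $e\leq c$.
\end{step}

\begin{step}\label{step-fiber}
Let $G$ be an irreducible component of $\mu^{-1}(x)$ for a point $x\in\Phi$. We
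claim that $\dim G\geq c-1$, and that $\pi^*\gamma$ is null on $G$ if equality holds.

Choose a component $D'$ of $D$ such that $G\subset P':=\pi^{-1}(D')$. Let $F'$ be the
normalization of $\mu(P')\subset\Phi$. Then $G$ is a component of a fiber of
$P'\to F'$, so
$$
\dim G\geq\dim P'-\dim F'\geq N-1-d=c-1 .
$$

Assume that $\dim G=c-1$, so that both inequalities are equalities. Let
$\Omega\subset P'$ be the open set where the fibers of $P'\to F'$ have local
dimension $c-1$. It contains a general point $y$ of $G$. The morphism
$\Omega\to F'$ is equidimensional and $F'$ is normal. By Chevalley's criterion
\cite[Corollaire 14.4.4]{EGA}, it is universally open.

Put $s=\pi(y)$. The projection $\Omega\times_{F'}P_s\to P_s$ is open, and its
nonempty fibers have pure dimension $c-1$. Thus every irreducible component of
$\Omega\times_{F'}P_s$ has dimension $k+c-1$. Let $W\subset\Sigma$ be the closure of
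a component containing $(G\cap\Omega)\times\{y\}$. Since $q(W)\subset D\times\{s\}$,
we have
$$
\dim W-\dim q(W)\geq k+c-m\geq c\geq e .
$$
By Lemma \ref{lem-compare}, $\delta(\gamma)$ is null on $\pi(G)\times\{s\}$. As
$\gamma$ has positive degree, the claim follows.
\end{step}

\begin{step}
By \eqref{eq-Gamma}, it remains to show that
$$
\theta:=p_{2*}\bigl(q^*\delta(\gamma)\cap[\Gamma']\bigr)=0
$$
for every subvariety $\Gamma'\subset\Sigma$ of dimension $N-1$. This is clear if
$\Gamma'$ lies in the diagonal. Otherwise $V=p_2(\Gamma')$ is contained in
$\pi^{-1}(D)$. The class $\theta$ comes from $H_{2(N-1-i)}(V)$, so we may assume
that $\dim V\geq N-1-i$.

Let $W$ be an irreducible component of $p_2^{-1}(V)$ containing $\Gamma'$. It
dominates $V$. Its fiber over a general point $y\in V$ is a union of irreducible
components of $\mu^{-1}(\mu(y))$. Hence $\dim W-\dim V\geq c-1$ by Step
\ref{step-fiber}.

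If $\dim W\geq N-1-i+c$, then
$$
\dim W-\dim q(W)\geq N-1-i+c-2(m-1)\geq c+1-i\geq e ,
$$
and Lemma \ref{lem-compare} gives $\theta=0$.

In the remaining case, $\dim V=N-1-i$ and $\dim W-\dim V=c-1$. Then $\theta$ is a
multiple of $[V]$. The multiplier is the degree of $\pi^*\gamma$ on a general fiber
of $\Gamma'\to V$. This fiber is contained in a union of $(c-1)$-dimensional
components of $\mu^{-1}(\mu(y))$. So the degree is zero by Step \ref{step-fiber}.
\qedhere
\end{step}
\end{proof}

Together with Lemma \ref{lem-chain}, this shows that low-degree classes of $X$
restrict to $\Phi$ as multiples of powers of $L$, up to null classes. We need the
following precise form.

\begin{cor}\label{cor-barth}
Let $\alpha\in H^{2j}(X)$ with $j\leq c+1$. Then every coefficient $\gamma=\alpha_i$
satisfies \eqref{eq-desc}, and it is null on $D$ if $i\geq1$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{prop-inv} and \eqref{eq-Gamma}.

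Let $D'$ be a component of $D$ and fix $s_0\in D'$. For each $t$, the sequences
$(s_0,s_1,\ldots,s_t)$ with $(s_{u-1},s_u)\in q(\Sigma)$ for all $u$ and with
$s_t\in D'$ form a closed subset of $S^{t+1}$. By Lemma \ref{lem-chain}, the images
of these countably many sets under the last projection cover $D'$. Hence an
irreducible component of one of them maps onto $D'$. Let $M$ be a resolution of this
component, with projections $g_0,\ldots,g_t\colon M\to S$. Since $\gamma$ is
invariant and $g_0$ is constant, we have
$$
g_t^*\gamma=g_{t-1}^*\gamma=\cdots=g_0^*\gamma=0
$$
for $i\geq1$. Thus $\gamma$ is null on $D'$.
\end{proof}

\section{Proofs of Theorems \ref{thm-jump} and \ref{thm-main}}\label{sec5}

We apply Corollary \ref{cor-barth} to the class of a largest component of a jumping
fiber, and show that this component has degree zero.

\begin{proof}[Proof of Theorem \ref{thm-jump}]
Suppose that $B\ne\emptyset$ and $\dim Z-\dim B\leq k$.

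\setcounter{step}{0}
\begin{step}
We reduce to Setting \ref{setting}. Since $E$ is irreducible, we have
$\dim Z-\dim B\geq2$. If $\dim B>0$, replace $Y$ by a general very ample divisor
and $X$ by its inverse image. By the Bertini theorems, the new $X$ is smooth, the new
$Y$ is normal, and $E$ restricts to a prime divisor. The number $k$ is unchanged.
By adjunction, so are the degrees of $K_X$ on contracted curves. Both $\dim Z$ and
$\dim B$ drop by one. After repeating this, we are in Setting \ref{setting}.
\end{step}

\begin{step}
Let $F\subset\Phi$ be an irreducible component of dimension $d$. Its class lies in
$H^{2c+2}(X)$. Let $w_0,\ldots,w_{c+1}$ be its coefficients. The class $\mu^*[F]$
vanishes over $S\setminus D$, so each $w_i$ vanishes on $S\setminus D$.

By (H2), the class $\mu_*\pi^*w_i$ comes from $H_{2(N-i)}(\Phi)$. This group is zero
for $i<c$. By Corollary \ref{cor-barth}, we get $\xi\cdot\pi^*w_i=0$, and hence
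$w_i=0$, for $i<c$. Therefore
$$
\mu^*[F]=\xi\cdot\pi^*w_c+\pi^*w_{c+1} .
$$
The same corollary shows that $w_c$ and $w_{c+1}$ are null on $D$.
\end{step}

\begin{step}
We show that $[F]=-\mu_*\pi^*w_c$.

Put $\eta=[F]+\mu_*\pi^*w_c\in H^{2c+2}(X)$. By \eqref{eq-desc} for $w_c$, we have
$\mu^*\eta=\pi^*w_{c+1}$. By Lemma \ref{lem-HL} (i), applied to $\rho$ and
$B\subset Z$, we can write $w_{c+1}=\rho^*\beta$ with $\beta\in H^{2c+2}(Z)$. Thus
$\eta|_E-\varphi^*\beta$ pulls back to zero on $P$, so it is null.

Let $h$ be an ample class on $Y$. The class $\eta$ comes from the homology of
$\Phi$, and $\varphi(\Phi)$ is finite. Hence $\eta\cdot\varphi^*h=0$. Moreover,
$2c+2\leq2m<n$ by \eqref{eq-num}. Lemma \ref{lem-HL} (ii), applied to $\varphi$ and
$Z\subset Y$, gives $\eta=0$.

Now put $r=m-c=d-k\geq1$ and $\tau=\pi_*\xi^d\in H^{2r}(S)$. Since $L$ is ample on
$F$, we obtain
\begin{equation}\label{eq-degree}
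0<L^d\cdot F=-\int_Sw_c\cdot\tau .
\end{equation}
\end{step}

\begin{step}
Assume that $2c<m$. The class $w_c$ is null on $D$, and $w_c\cdot\rho^*h=0$ by (H2).
Lemma \ref{lem-HL} (ii), applied to $\rho$, gives $w_c=0$. This contradicts
\eqref{eq-degree}.
\end{step}

\begin{step}
Assume that $2c\geq m$, that is, $r\leq c$. Then Corollary \ref{cor-barth} applies to
$$
\alpha=\mu_*\pi^*\tau\in H^{2r+2}(X),
$$
and shows that $\alpha_r$ is null on $D$. As $w_c$ vanishes on $S\setminus D$, (H2)
gives $w_c\cdot\alpha_r=0$.

Over $X\setminus\Phi$, the morphism $\mu$ is the embedding of a smooth divisor with
normal class $-\xi$. By the self-intersection formula,
$\mu^*\alpha=-\xi\cdot\pi^*\tau$ over $S\setminus D$. Comparing coefficients there,
we see that $\alpha_r+\tau$ vanishes on $S\setminus D$. As $w_c$ is null on $D$, (H2)
gives $w_c\cdot(\alpha_r+\tau)=0$.

It follows that $w_c\cdot\tau=0$, which again contradicts \eqref{eq-degree}.
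\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $\varphi$ is elementary and divisorial, its exceptional locus is the prime
divisor $E$, and $-E$ is $\varphi$-ample. We check that $K_X-kE$ is numerically
$\varphi$-trivial.

Let $X_0\subset X$ be the inverse image of the intersection of $\dim Z$ general very
ample divisors on $Y$. It is smooth of dimension $k+1$, and $E_0=E|_{X_0}$ is a
nonzero reduced divisor. Choose an extremal ray of $X_0$ contracted over $Y$. It is
$K_{X_0}$-negative of length at least $k$, and its exceptional locus lies in $E_0$.
By \eqref{eq-IW}, its length is $k$ and it contracts a component $E_1$ of $E_0$ to a
point. By Theorem \ref{thm-known} (ii), $E_1\simeq\mathbb P^k$ with normal bundle
$\mathcal O(-1)$. A general line $\ell\subset E_1$ satisfies $K_X\cdot\ell=-k$ and
$$
0<-E\cdot\ell=1-(E_0-E_1)\cdot\ell\leq1 .
$$
Thus $(K_X-kE)\cdot\ell=0$, and $\ell$ spans the ray of $\varphi$.

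By Theorem \ref{thm-jump}, the set $B$ is empty or has codimension at least $k+1$ in
$Z$. In particular, it is empty if $\dim Z\leq k$. Over $Y\setminus B$, we apply
Theorem \ref{thm-known} (i) with $L=-E$.
\end{proof}

The two corollaries are now immediate.

\begin{proof}[Proof of Corollary \ref{cor-sing}]
We have $\Sing Y\subset B$, and $Z$ has codimension $k+1$ in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-blowup}]
Let $\varphi\colon X\to Y$ be the blow-up, let $E$ be the reduced inverse image of
$Z$, and let $k+1$ be the codimension of $Z$. Both $Y$ and $Z$ are smooth at a
general point of $Z$. Hence the ideal of $Z$ pulls back to $\mathcal O_X(-E)$, so
that $-E$ is $\varphi$-ample, and $K_X=\varphi^*K_Y+kE$. The inequality
$2\dim Z<\dim Y$ means that $\dim Z\leq k$. We conclude by Theorem \ref{thm-jump} and
Theorem \ref{thm-known} (i).
\end{proof}

\end{document}
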